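\documentclass[leqno,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cK}{\widetilde{\mathcal K}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{Desingularizations of conically singular associative submanifolds: all rates, and an obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

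\begin{document}
\maketitle

\begin{abstract}
\noindent Bera desingularized an associative submanifold with one conical singularity by gluing in an asymptotically conical (AC) associative of negative rate, under a global hypothesis on a matching kernel. We extend this theorem to the whole range of rates $\nu<1$, to any number of singular points, and to families of co-closed $G_2$-structures of any dimension. For transverse families, which include generic paths, we replace the global hypothesis by a condition on the AC associatives alone. It holds for every AC special Lagrangian whose first cohomology injects into that of its link. Finally, we show that some condition is needed. We construct a conically singular associative in $T^7$ and an AC special Lagrangian with the same cone which cannot be glued together under any smoothly small change of the $G_2$-structure.
\end{abstract}

\section{Introduction: Main results}

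The enumerative theories proposed by Joyce \cite{Joy18} and Doan--Walpuski \cite{DW19} require an understanding of how closed associative submanifolds degenerate when the $G_2$-structure varies. In the simplest degeneration, the limit is a conically singular (CS) associative $P$, and an asymptotically conical (AC) associative $L\subset\R^7$ bubbles off at each singular point. The desingularization problem asks which $P$ and $L$ arise in this way.

The corresponding problem was studied by Joyce \cite{Joy04} and Pacini \cite{Pac13} for special Lagrangians, by Lotay \cite{Lot09,Lot14} for coassociatives, and by Englebert \cite{Eng23} for Cayley submanifolds. For associatives, Nordstr\"om \cite{Nor13} treated transverse intersections, and Bera \cite{Ber23} proved a general theorem. Bera assumes that $P$ has one singular point, that $L$ has rate $\nu<0$, and that a matching kernel built from $P$, $L$ and a path of $G_2$-structures is one-dimensional. Later work \cite{BM26,Dim26} concerns the spectra of the cones. The strongest statement that one could hope for is a positive answer to the following question.

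\begin{question}\label{q}
Given $P$, and arbitrary AC associatives asymptotic to its cones, can they always be glued together after a smoothly small change of the $G_2$-structure?
\end{question}

We show that the answer is yes, for all rates and any number of singular points, unless one of the AC associatives has an infinitesimal deformation that decays faster than $r^{-3}$. We also show that the answer is no in general.

Throughout, $(Y,\phi)$ is a co-closed $G_2$-manifold with $4$-form $\psi$. We fix a compact CS associative $P$ of rate $\mu\in(1,2]$, with singular points $p_1,\dots,p_m$ and cones $C_1,\dots,C_m$, and AC associatives $L_i\subset\R^7$ with cones $C_i$ and rate $\nu<1$. We write $N_\eps$ for the closed submanifold obtained by inserting $\eps L_i$ at $p_i$ (see Section~\ref{sec approx}), and $\rho$ for a radius function on it, comparable to $\eps+r$ near each $p_i$.

\begin{definition}\label{def desing}
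A \textbf{desingularization of $P$ with bubbles $L_i$} consists of $G_2$-structures $\phi_j\to\phi$ and closed embedded $\phi_j$-associatives $P_j$ with the following property. There are $\eps_j\to0$ and diffeomorphisms $\Xi_j\to\mathrm{id}$ such that $\Xi_j(P_j)$ is the graph of a normal field $u_j$ over $N_{\eps_j}$, and
\[\sup\big(\rho^{-1}|u_j|+|\nabla u_j|\big)\to0.\]
Here $\phi_j$ and $\Xi_j$ converge in $C^\infty$. In particular, $P_j\to P$ as currents.

A \textbf{family} is a smooth family $\phi_t$ of co-closed $G_2$-structures with $\phi_0=\phi$, where $t$ lies near $0\in\R^k$. We say that $P$ is \textbf{desingularized along the family} if such associatives $P_\eps$ exist for all small $\eps>0$ in $(Y,\phi_{t(\eps)})$, where $t(\eps)$ is continuous and tends to $0$.
\end{definition}

\subsection*{Desingularizations for all rates}

Let $\bD_M$ be the Fueter operator of an associative $M$. Elements of its kernel are called \textbf{Fueter sections}. A family is \textbf{pointed} if $\phi_t(p_i)=\phi(p_i)$ for all $t$ and $i$. Every family becomes pointed after pulling back by diffeomorphisms that fix the $p_i$. For $t\in\R^k$, let $\dot\psi(t)$ be the derivative of the $4$-forms $\psi_t$ at $0$ in the direction $t$, and let $f_P(t)$ be the section $w\mapsto\iota_w\dot\psi(t)|_P$.

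\begin{definition}
The \textbf{extended matching kernel of rate $\lambda\leq1$} of a pointed family is the space $\cK_\lambda$ of all $(u_1,\dots,u_m,u_P,t)$ such that
\[\bD_{L_i}u_i=0,\qquad \bD_Pu_P+f_P(t)=0,\]
all these sections are $O(r^\lambda)$, and $u_i$ and $u_P$ have the same term of order $r^\lambda$ on $C_i$.
\end{definition}

\begin{theorem}\label{thm main}
For a pointed $k$-parameter family, $\dim\cK_\lambda\geq k$. If equality holds for some $\lambda\in(\nu,1]$, then $P$ is desingularized along the family with bubbles $L_i$. Moreover, for any given $\omega>0$ one can arrange that
\[|t(\eps)|\lesssim\eps^{\frac{(1-\nu)(\mu-\lambda)}{\mu-\nu}-\omega}.\]
\end{theorem}

\begin{remark}
The desingularization theorem of \cite[Sections 1 and 6.3]{Ber23} is the case $m=k=1$, $\lambda=0$. The choice $\lambda=0$ is what forces $\nu<0$ there. Taking $\lambda$ close to $1$ admits every AC associative. It also separates the hypothesis into a condition on $P$ and a condition on the $L_i$, as follows.
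\end{remark}

\subsection*{Desingularizations with unobstructed bubbles}

\begin{definition}
An AC associative is \textbf{unobstructed} if it has no non-zero Fueter section of order $O(r^{-3})$.

A family is \textbf{transverse} at $P$ if there is no non-zero Fueter section $\kappa$ on $P$, of order $O(r^\gamma)$ for some $\gamma>-3$, such that
\[\int_P\iota_\kappa\dot\psi(t)=0\quad\text{and}\quad\int_P\iota_\kappa\mathcal L_X\psi=0\]
for all $t\in\R^k$ and all vector fields $X$ on $Y$.
\end{definition}

\begin{theorem}\label{thm local}
Let $m$ and $\nu<1$ be arbitrary.
\begin{enumerate}[(i)]
\item If the $L_i$ are unobstructed, then $P$ is desingularized with bubbles $L_i$ along every family that is transverse at $P$.
\item There is a comeager set of paths of co-closed $G_2$-structures, each of which is transverse at every CS associative occurring in its interior.
\item Suppose only that no $L_i$ has a non-zero Fueter section of order $o(r^{-3})$. Then, with no assumption on $\phi$ or $P$, there is a family along which $P$ is desingularized with bubbles $L_i$. One can take $\psi_t-\psi$ exact and supported away from the $p_i$.
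\item An AC special Lagrangian $L\subset\CC^3$ with link $\Sigma$ is unobstructed if $H^1(L;\R)\to H^1(\Sigma;\R)$ is injective.
\end{enumerate}
\end{theorem}

Part (ii) is a consequence of Bera's genericity theorem. Part (iv) covers the Harvey--Lawson smoothings, the Lawlor necks, and every AC special Lagrangian which is a handlebody or a product of a surface with $\R$. For example, a Lawlor neck can be glued into a self-intersection along every path in the comeager set. In \cite{Ber23} this is proved for a subset $\boldsymbol{\mathcal P}^\dagger$ of these paths.

\subsection*{An obstruction to desingularization}

\begin{theorem}\label{thm counter}
There exist a co-closed $G_2$-structure $\phi$ on $T^7$, a CS associative $P\subset(T^7,\phi)$ with exactly one singular point, near which $\phi$ is flat, and an AC special Lagrangian $L\subset\CC^3$ with the same cone, such that $P$ has no desingularization with bubble $L$.
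\end{theorem}

The structures $\phi_j$ are not required to be co-closed here, or to lie in a finite-dimensional family. The cone is a union of transverse planes in $\CC^3$. The reason for the obstruction is that the coordinate perpendicular to $\CC^3$ is a harmonic function without flux on every associative in $\R^7$. If $L$ has many necks, this restricts the second fundamental forms of the sheets of $P$, and a smoothly small perturbation cannot repair a violation of the restriction.

\begin{remark}\label{rmk holder}
The topology matters. If $\phi_j\to\phi$ is only required in $C^{0,\alpha}$, with $\alpha<\mu-1$, then a desingularization always exists (see Section~\ref{sec approx}).

We do not claim that the condition in Theorem~\ref{thm local}(iii) is necessary for each individual $L$, since nonlinear terms might cancel a linear obstruction. The example in Theorem~\ref{thm counter} has rate $0$, and we do not estimate its number of planes.
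\end{remark}

\section{Preliminaries: AC and CS associative submanifolds}

\subsection{The Fueter operator}

For a $3$-dimensional submanifold $M$, put $E_M=N^*M\otimes\Lambda^3T^*M$. Sections of $E_M$ pair with normal fields by integration, and a metric identifies $E_M$ with $NM$ when $M$ is oriented. A $4$-form $\theta$ defines a section
\[f_M[\theta]:w\mapsto(\iota_w\theta)|_M\]
of $E_M$. Thus $f_P(t)=f_P[\dot\psi(t)]$. The submanifold $M$ is associative for a suitable orientation if and only if $f_M[\psi]=0$. In that case, $\bD_M$ is the linearization of this equation, so that
\begin{equation}\label{eq lie}
\bD_M(X^\perp)=f_M[\mathcal L_X\psi]
\end{equation}
for every vector field $X$. The operator $\bD_M$ is elliptic, and it is formally self-adjoint because $d\psi=0$.

The next lemma is a form of \cite[Proposition A.2]{DW19}.

\begin{lemma}\label{lem perturb}
For $g\in C_c^\infty(E_M)$ there is a $3$-form $\gamma$, supported near the support of $g$, with $f_M[d\gamma]=g$.
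\end{lemma}

\begin{proof}
Identify a tubular neighbourhood of $M$ with a subset of $\pi:NM\to M$. At the point $w$, let $\gamma$ be $\pi^*(g(w))$ times a cut-off function which equals $1$ near $M$. Since $\pi^*(g(w))$ is linear in $w$, we have $\iota_wd\gamma|_M=g(w)$.
\end{proof}

A closed $4$-form which is $C^0$-close to $\psi$ is the $4$-form of a unique nearby co-closed $G_2$-structure. Hence the lemma makes a nearly associative submanifold exactly associative.

\subsection{Linear analysis}

We use the definitions of \cite[Section 4]{Ber23}. Cones have smooth embedded links. In $G_2$-coordinates at $p_i$, the submanifold $P$ is the graph of a normal field $\alpha_i=O(r^\mu)$ over $C_i\cap\{r<2r_0\}$. Outside a compact set, $L_i$ is the graph of $\beta_i=O(r^\nu)$ over $C_i\cap\{r>R_0\}$. These bounds include the corresponding bounds on all derivatives. We identify the normal bundles of such graphs with $NC_i$.

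Let $L=\amalg L_i$ and $C=\amalg C_i$, and let $\Sigma$ be the link of $C$. Let $V_\lambda$ be the space of Fueter sections on $C$ that are homogeneous of degree $\lambda$. We call $\lambda$ \textbf{critical} if $V_\lambda\neq0$. The critical rates form a discrete set, and $J=\partial_r\times$ identifies the restrictions of $V_\lambda$ and $V_{-2-\lambda}$ to $\Sigma$ \cite[Section 3.3]{Ber23}. Hence the pairing
\begin{equation}\label{eq pairing}
V_\lambda\times V_{-2-\lambda}\to\R,\qquad(v,v')\mapsto\int_\Sigma\langle Jv,v'\rangle
\end{equation}
is non-degenerate. Let $C^{l,\alpha}_\gamma$ be the weighted H\"older space of sections of order $O(r^\gamma)$. Denote by $\bD_{M,\gamma}$ the operator $\bD_M:C^{1,\alpha}_\gamma\to C^{0,\alpha}_{\gamma-1}$, for $M=L$ or $P$.

\begin{prop}[{\cite{LM85}, \cite[Section 4.3]{Ber23}}]\label{prop fredholm}
If $\gamma$ is not critical, then $\bD_{M,\gamma}$ is Fredholm, its image is the annihilator of $\ker\bD_{M,-2-\gamma}$, and
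\[\operatorname{index}\bD_{P,\gamma}=-\operatorname{index}\bD_{L,\gamma}.\]
The kernel does not change between critical rates. For any $\lambda$ and all small $\omega>0$,
\[\operatorname{index}\bD_{L,\lambda+\omega}=\operatorname{index}\bD_{L,\lambda-\omega}+\dim V_\lambda.\]
If $u\in C^{1,\alpha}_{\lambda\pm\omega}$ and $\bD_Mu\in C^{0,\alpha}_{\lambda\mp\omega-1}$, then over the ends $u$ is the sum of a unique leading term in $V_\lambda$ and an element of $C^{1,\alpha}_{\lambda\mp\omega}$. The upper signs refer to $L$ and the lower signs to $P$.
\end{prop}

\section{Desingularizations of CS associative submanifolds}

Fix a pointed family and $\lambda\in(\nu,1]$. Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The constants implicit in $\lesssim$ do not depend on $\eps$.

\subsection{Approximate desingularizations}\label{sec approx}

Put
\[a=(\eps/\rho)^{1-\nu},\qquad b=\rho^{\mu-1},\qquad q=\frac{1-\nu}{\mu-\nu}\in(0,1),\qquad\delta=\eps^q.\]
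The functions $a$ and $b$ bound the slopes of $\eps L$ and $P$ over $C$. We have $a\lesssim b$ for $r\geq\delta$, and $b\lesssim a$ for $r\leq2\delta$. As in \cite[Section 6.1]{Ber23}, let $N_\eps$ be $\eps L_i$ where $r\leq\delta$, be $P$ outside the balls $r<2\delta$, and be the graph of
\[\chi(r/\delta)\,\eps\beta_i(\cdot/\eps)+(1-\chi(r/\delta))\,\alpha_i\]
in between.

Choose a background metric which is Euclidean in the $G_2$-coordinates. Near any point, after rescaling by $\rho^{-1}$, the geometry of $N_\eps$ is uniformly bounded. Also, $N_\eps$ has a tubular neighbourhood of radius comparable to $\rho$. For a normal field $u$ with $\rho^{-1}|u|+|\nabla u|$ small, define a section of $E_{N_\eps}$ by
\[\fF_\eps(u,t)(w)=(\exp u)^*\big(\iota_{d\exp_u(w)}\psi_t\big).\]
It vanishes exactly when the graph of $u$ is $\phi_t$-associative. Since $\psi$ differs from the Euclidean form by $O(r)$,
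\begin{equation}\label{eq error}
\fF_\eps(0,0)=O(\rho^{\mu-1}),\qquad\operatorname{supp}\fF_\eps(0,0)\subset\{r\leq2\delta\}.
\end{equation}

This already proves the first claim of Remark~\ref{rmk holder}. Apply Lemma~\ref{lem perturb} to $-\fF_\eps(0,0)$, cutting off at a distance comparable to $\rho$. Then $|\nabla^ld\gamma|\lesssim\rho^{\mu-1-l}$, so $\|d\gamma\|_{C^{0,\alpha}}\lesssim\delta^{\mu-1-\alpha}$, and $N_\eps$ is associative for $\psi+d\gamma$.

\subsection{Weighted function spaces and estimates}

Write $z=(u,t)$ and
\[\fF_\eps(z)=\fF_\eps(0)+\fL_\eps u+f_\eps(t)+Q_\eps(z),\]
where the two middle terms form the linearization at $0$. Let $[u]_l$ be the $C^{l,\alpha}$ norm of $u$ on a ball of radius comparable to $\rho$, with derivatives measured at the scale $\rho$. It is a function on $N_\eps$. Fix $\omega>0$ so small that Proposition~\ref{prop fredholm} applies at $\lambda$ and $-2-\lambda$, and
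\begin{equation}\label{eq omega}
\omega<c:=\min\Big\{\frac{\mu-1}4,\frac{1-\nu}4,q\Big\},\qquad\omega<(1-q)(\lambda-\nu).
\end{equation}
Define
\[W=\rho^{\lambda-1}\big((\eps/\rho)^\omega+\rho^\omega\big),\qquad\|g\|_W=\sup\frac{[g]_0}W,\qquad\|z\|=\sup\rho^{-\lambda}[u]_1+|t|.\]
Note that $W\geq\eps^{\omega/2}\rho^{\lambda-1}$.

\begin{prop}[Error and quadratic estimates]\label{prop quad}
We have $\|\fF_\eps(0)\|_W\lesssim\eps^{-\omega/2}\delta^{\mu-\lambda}$. If $\eps^{\lambda-1}(\|z\|+\|z'\|)$ is small, then
\[\|Q_\eps(z)-Q_\eps(z')\|_W\lesssim\eps^{\lambda-1-\omega/2}(\|z\|+\|z'\|)\|z-z'\|.\]
\end{prop}

\begin{proof}
The first bound follows from \eqref{eq error}. At the scale $\rho$, the section $\fF_\eps(z)$ is a smooth function of the base point and of $(\rho^{-1}u,\nabla u,t)$, with uniformly bounded derivatives. Put $[z]=\rho^{-1}[u]_1+|t|$. Taylor's theorem gives
\[[Q_\eps(z)-Q_\eps(z')]_0\lesssim([z]+[z'])[z-z'].\]
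Since $\lambda\leq1$, we have $[z]\lesssim\rho^{\lambda-1}\|z\|\lesssim\eps^{\lambda-1}\|z\|$, and the second bound follows.
\end{proof}

Let $\chi_L=1-\chi(r/R_0)$ and $\chi_P=\chi(r/r_0)$, supported on the ends of $L$ and $P$. The \textbf{matching operator} is
\begin{gather*}
\cM:C^{1,\alpha}_{\lambda-\omega}(L)\oplus C^{1,\alpha}_{\lambda+\omega}(P)\oplus V_\lambda\oplus\R^k\to C^{0,\alpha}_{\lambda-\omega-1}(L)\oplus C^{0,\alpha}_{\lambda+\omega-1}(P),\\
\cM(u_L,u_P,v,t)=\big(\bD_L(u_L+\chi_Lv),\ \bD_P(u_P+\chi_Pv)+f_P(t)\big).
\end{gather*}
It is well defined because $\bD_Cv=0$, $\omega<\min\{\mu-1,1-\nu\}$, and $f_P(t)=O(r)$.

\begin{lemma}\label{lem matching}
The operator $\cM$ is Fredholm of index $k$, and its kernel is isomorphic to $\cK_\lambda$. Its image is the annihilator of the space of pairs
\[(\kappa_L,\kappa_P)\in\ker\bD_{L,-2-\lambda}\oplus\ker\bD_{P,-2-\lambda}\]
which have equal leading terms in $V_{-2-\lambda}$ and satisfy $\int_P\iota_{\kappa_P}\dot\psi(t)=0$ for all $t$.
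\end{lemma}

\begin{proof}
By Proposition~\ref{prop fredholm}, the kernel is as stated and the index is
\[\operatorname{index}\bD_{L,\lambda-\omega}-\operatorname{index}\bD_{L,\lambda+\omega}+\dim V_\lambda+k=k.\]
By the same proposition, the image of the first two summands is the annihilator of all pairs $(\kappa_L,\kappa_P)$ of Fueter sections of order $O(r^{-2-\lambda})$. Let $v_L'$ and $v_P'$ be their leading terms. The outward normal is $\partial_r$ on the ends of $L$ and $-\partial_r$ on those of $P$. Hence Green's formula shows that $(\kappa_L,\kappa_P)$ pairs with $\cM(0,0,v,0)$ to give $\pm\int_\Sigma\langle Jv,v_L'-v_P'\rangle$. The claim follows because \eqref{eq pairing} is non-degenerate.
\end{proof}

This lemma does not use $\lambda>\nu$, so it gives $\dim\cK_\lambda\geq k$ for all $\lambda\leq1$. We now construct an approximate right inverse by the usual splicing of cut-off solutions, as in \cite[Chapter 3]{Don02}. The splicing is centred at $r=\sqrt\eps$, independently of $\delta$.

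\begin{prop}[Linear estimate]\label{prop linear}
Suppose that $\cM$ is surjective. Then there are linear maps $S_\eps:g\mapsto(u,t)$ with
\[\|S_\eps g\|\lesssim\|g\|_W,\qquad\|\fL_\eps u+f_\eps(t)-g\|_W\lesssim\eps^{\omega/2}\|g\|_W.\]
\end{prop}

\begin{proof}
Say that an operator $T$ is $O(h)$ if $[Tu]_0\lesssim h\rho^{-1}[u]_1$. At the scale $\rho$, the coefficients of the linearization depend smoothly on the jets of the submanifold and of the $4$-form. On the neck, the operators $\fL_\eps$, $\bD_{\eps L}$ and $\bD_P$ therefore all differ from $\bD_C$ by $O(a+b)$. Since $N_\eps=\eps L$ for $r\leq\delta$ and $N_\eps=P$ for $r\geq2\delta$, it follows that
\begin{equation}\label{eq compare}
\fL_\eps-\bD_{\eps L}=O(b)\ \text{ for }r\leq r_0,\qquad\fL_\eps-\bD_P=O(a)\ \text{ for }r\geq2R_0\eps.
\end{equation}

Let $\|g\|_W=1$. Put $g_L=\chi(r/\sqrt\eps)g$ and $g_P=g-g_L$. By the choice of $W$, the pair $(\eps^{1-\lambda}g_L(\eps\,\cdot),g_P)$ is uniformly bounded in the target of $\cM$. Apply a fixed bounded right inverse of $\cM$ to obtain $(u_L,u_P,v,t)$. Put $\tilde u_L=\eps^\lambda u_L(\cdot/\eps)$ and $\tilde\chi_L=\chi_L(\cdot/\eps)$. The section $v$ is invariant under the first rescaling, so
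\[\bD_{\eps L}(\tilde u_L+\tilde\chi_Lv)=g_L,\qquad\bD_P(u_P+\chi_Pv)+f_P(t)=g_P.\]
Moreover,
\[[\tilde u_L]_1\lesssim\rho^\lambda(\eps/\rho)^\omega,\qquad[u_P]_1\lesssim r^{\lambda+\omega},\qquad[v]_1\lesssim r^\lambda,\qquad|t|\lesssim1.\]

Let $\zeta_L=\chi(r/\eps^{1/4})$ and $\zeta_P=1-\chi(r/\eps^{3/4})$. These functions equal $1$ on the supports of $g_L$ and $g_P$, respectively. Define
\[u=\zeta_L\tilde u_L+\zeta_Pu_P+\tilde\chi_L\chi_Pv.\]
Then $\|(u,t)\|\lesssim1$, and $\fL_\eps u+f_\eps(t)-g$ is the sum of
\begin{align*}
e_1&=\fL_\eps(\zeta_L\tilde u_L)-\zeta_L\bD_{\eps L}\tilde u_L,\\
e_2&=\fL_\eps(\zeta_Pu_P)-\zeta_P\bD_Pu_P,\\
e_3&=\fL_\eps(\tilde\chi_L\chi_Pv)-\zeta_L\bD_{\eps L}(\tilde\chi_Lv)-\zeta_P\bD_P(\chi_Pv),\\
e_4&=f_\eps(t)-\zeta_Pf_P(t).
\end{align*}

We have $b\lesssim\eps^c$ on the support of $\zeta_L$, and $(\eps/\rho)^\omega\lesssim\eps^{\omega/2}\rho^\omega$ on the support of $d\zeta_L$. By \eqref{eq compare}, $[e_1]_0\lesssim\eps^{\omega/2}W$. Likewise, $a\lesssim\eps^c$ on the support of $\zeta_P$, and $\rho^\omega\lesssim\eps^{\omega/2}(\eps/\rho)^\omega$ on the support of $d\zeta_P$. Thus $[e_2]_0\lesssim\eps^{\omega/2}W$.

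By \eqref{eq compare}, $e_3$ is $O(b\rho^{\lambda-1})$ for $r\leq\eps^{3/4}$ and $O(a\rho^{\lambda-1})$ for $r\geq2\eps^{1/4}$. In between it is $O((a+b)\rho^{\lambda-1})$, because $\bD_Cv=0$. The term $e_4$ is $O(\rho)$, because the family is pointed, and it is supported where $r\leq2\max\{\delta,\eps^{3/4}\}$. Therefore
\[[e_3]_0+[e_4]_0\lesssim\eps^c\rho^{\lambda-1}\leq\eps^{c-\omega/2}W\leq\eps^{\omega/2}W.\qedhere\]
\end{proof}

\subsection{Proof of the desingularization theorem}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm main}}]
If $\dim\cK_\lambda=k$, then $\cM$ is surjective by Lemma~\ref{lem matching}. Consider
\[T_\eps(g)=g-\fF_\eps(S_\eps g)\]
on the ball $\|g\|_W\leq2\|\fF_\eps(0)\|_W$. Since $\delta^{\mu-\nu}=\eps^{1-\nu}$, condition \eqref{eq omega} gives
\[\eta_\eps:=\eps^{-\omega}\eps^{\lambda-1}\delta^{\mu-\lambda}=\eps^{-\omega}(\eps/\delta)^{\lambda-\nu}\to0.\]
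By Propositions~\ref{prop quad} and~\ref{prop linear}, we have $\eps^{\lambda-1}\|S_\eps g\|\lesssim\eta_\eps$ on this ball, and $T_\eps$ has Lipschitz constant $O(\eps^{\omega/2}+\eta_\eps)$ there. For small $\eps$, it is thus a contraction of the ball.

Its fixed point $g$ gives a zero $(u,t(\eps))=S_\eps g$ of $\fF_\eps$, with
\[\rho^{-1}[u]_1\lesssim\eta_\eps,\qquad|t(\eps)|\lesssim\eps^{q(\mu-\lambda)-\omega/2}.\]
The graph of $u$ is a closed embedded associative, and it is smooth by elliptic regularity. The iterates $T_\eps^n(0)$ are smooth sections which depend continuously on $\eps$, and they converge locally uniformly in $\eps$. Hence $t(\eps)$ is continuous.
\end{proof}

\section{Desingularizations with unobstructed bubbles}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm local}}]
We first note that if $\kappa$ is a Fueter section on $P$ of order $O(r^\gamma)$ with $\gamma>-3$, then
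\begin{equation}\label{eq parts}
\int_P\langle\bD_Pu,\kappa\rangle=0\quad\text{for all }u\in C^{1,\alpha}_1.
\end{equation}
Indeed, the boundary term at radius $r$ is $O(r^{3+\gamma})$. By \eqref{eq lie}, $\kappa$ therefore annihilates $\mathcal L_Z\psi$ for every vector field $Z$ that vanishes at the $p_i$.

(i) We enlarge the family so that the singular points can move. Choose compactly supported vector fields $X_y$, linear in $y\in\bigoplus_iT_{p_i}Y$, with $X_y(p_i)=y_i$. Let $\Phi_y$ be their time-one flows. Choose diffeomorphisms $\Psi_{t,y}$ which fix the $p_i$ and depend smoothly on $(t,y)$, with $\Psi_{0,0}=\mathrm{id}$, such that the family $\Psi_{t,y}^*\Phi_y^*\phi_t$ is pointed. The derivatives of its $4$-forms are
\[\dot\psi(t)+\mathcal L_{X_y}\psi+\mathcal L_{Z_{t,y}}\psi,\qquad Z_{t,y}(p_i)=0.\]

Choose $\lambda\in(\nu,1)$ such that $[\lambda,1)$ contains no critical rate. By symmetry, neither does $(-3,-2-\lambda]$. Let $(\kappa_L,\kappa_P)$ be a pair as in Lemma~\ref{lem matching} for the enlarged family. Then $\kappa_L=O(r^{-3})$, so $\kappa_L=0$. The section $\kappa_P$ has rate $-2-\lambda>-3$. By \eqref{eq parts}, it annihilates all $\dot\psi(t)$ and all $\mathcal L_{X_y}\psi$, and hence all $\mathcal L_X\psi$. Transversality gives $\kappa_P=0$.

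Thus $\cM$ is surjective, and Theorem~\ref{thm main} applies to the enlarged family. The diffeomorphisms $\Phi_y\circ\Psi_{t,y}$ carry the resulting submanifolds to $\phi_t$-associatives.

(ii) Bera \cite[Sections 1 and 5]{Ber23} proves that there is a comeager set of paths along which, for every CS associative $P$, the extended deformation operator $\overline\bD_{P,\mu,\mathcal Z}$ is surjective. In particular, its image contains all compactly supported smooth sections. This operator is the linearization of the associative equation with respect to a normal field of order $O(r^\mu)$, the parameter $t$, the singular points and the cones. The last two are moved by flows of vector fields which near $p_i$ are either smooth or homogeneous of degree one. By \eqref{eq lie}, every element of the image has the form
\[f_P(t)+f_P[\mathcal L_X\psi]+\bD_Pu,\]
with $X$ smooth and $u\in C^{1,\alpha}_1$. By \eqref{eq parts}, a section $\kappa$ as in the definition of transversality annihilates the image. Hence $\kappa=0$.

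(iii) The space $\ker\bD_{P,-3}$ has finite dimension $k$. Choose compactly supported sections $g_1,\dots,g_k$ on the smooth part of $P$ which pair non-degenerately with it. By Lemma~\ref{lem perturb}, $g_l=f_P[d\gamma_l]$ with $\gamma_l$ supported away from the $p_i$. The forms $\psi_t=\psi+\sum t_l\,d\gamma_l$ define a pointed family.

Apply Lemma~\ref{lem matching} with $\lambda=1$. Any pair $(\kappa_L,\kappa_P)$ has $\kappa_P=0$. So the leading term of $\kappa_L$ vanishes and $\kappa_L=o(r^{-3})$, whence $\kappa_L=0$. Now apply Theorem~\ref{thm main}.

(iv) A Fueter section on a special Lagrangian is a pair $(f,\sigma)\in\Omega^0(L)\oplus\Omega^1(L)$ with $d^*\sigma=0$ and $df+*d\sigma=0$ \cite[Section 3.3]{Ber23}. Suppose that it is $O(r^{-3})$. Then $f$ is harmonic and decays, so $f=0$ and $d\sigma=0$. The decay forces the periods of $\sigma$ on $\Sigma$ to vanish. By the hypothesis, $\sigma=dh$, where $h$ is bounded and harmonic. Integration by parts gives $\int_{L\cap B_r}|dh|^2=O(r^{-1})$. Hence $\sigma=0$.
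\end{proof}

\section{An obstruction for intersecting associatives}

Write $\R^7=\R e_0\oplus\CC^3$, with coordinates $(x_0,x')$, and let $\phi_e$ be the Euclidean $G_2$-structure. In this section, a \textbf{plane} is an affine special Lagrangian $3$-plane in $\CC^3$. Two transverse planes meet in one point. A plane is \textbf{rational} if its direction is spanned by vectors in $\Z[i]^3$. Rational planes are dense, because matrices with entries in $\mathbf Q(i)$ are dense in $\mathrm{SU}(3)$.

\subsection{A rigid configuration of planes}

For a plane $A_a$, let $\Pi_a$ be the parallel linear plane. Fix orthonormal coordinates $y_1,y_2,y_3$ on $\Pi_0$. Put $\mathfrak q=y_1^2-y_2^2$, and regard it also as a function on $A_0$ by projection.

\begin{lemma}\label{lem config}
There are pairwise transverse rational planes $A_0,\dots,A_n$, no three of which meet, with the following property. Let $\theta\in\R$, and let $\ell_a$ be affine functions on $A_a$. Suppose that
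\[\theta\mathfrak q+\ell_0,\ \ell_1,\ \dots,\ \ell_n\]
agree at all double points. Then $\theta=0$, and the $\ell_a$ are restrictions of one affine function on $\CC^3$.
\end{lemma}

\begin{proof}
Fix a plane $A_*$. Choose pairwise transverse rational planes $A_0,\dots,A_4$, without triple points and transverse to $A_*$, such that $A_1,\dots,A_4$ meet $A_*$ in affinely independent points. The conditions involving $A_*$ continue to hold for all planes in a neighbourhood $\cU$ of $A_*$. Choose inductively a dense sequence of rational planes $A_5,A_6,\dots$ in $\cU$, each transverse to the earlier ones and avoiding their double points.

Let $E_n$ be the space of tuples $(\theta,\ell_0,\dots,\ell_4)$ which extend to a collection on $A_0,\dots,A_n$ that agrees at the double points. The extension is unique. The $E_n$ form a decreasing sequence of finite-dimensional spaces, so $E_n=\bigcap_lE_l$ for some $n$. Fix an element of this $E_n$.

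For $A\in\cU$, let $\ell_A$ be the affine function on $A$ that agrees with $\ell_a$ at $A\cap A_a$ for $a=1,\dots,4$. It depends smoothly on $A$. By density, $\ell_A$ and $\ell_{A'}$ agree at $A\cap A'$ for all transverse $A,A'\in\cU$. Likewise, $\ell_A$ agrees with $\theta\mathfrak q+\ell_0$ at $A\cap A_0$.

Any two planes of $\cU$ through a point $x$ are transverse to a third plane of $\cU$ through $x$. Therefore $w(x):=\ell_A(x)$ does not depend on the plane $A\ni x$, and defines a smooth function on the open set $\bigcup_{A\in\cU}A$. At each point, the Hessian of $w$ vanishes on an open set of directions, because $\mathrm{SU}(3)$ acts transitively on $S^5$. So the Hessian vanishes.

Thus $w$ equals an affine function $\ell$ on some ball, and $\ell_A=\ell|_A$ for the open set of planes $A\in\cU$ that meet this ball. For each $a\leq4$, these planes meet $A_a$ in an open subset of $A_a$. Hence $\theta\mathfrak q+\ell_0=\ell|_{A_0}$ and $\ell_a=\ell|_{A_a}$ for $a=1,\dots,4$. The lemma follows.
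\end{proof}

Fix such planes, and put $C=\bigcup\Pi_a$. In $\CC^3$, every transverse pair of special Lagrangian planes is the asymptotic cone of a Lawlor neck. Pacini's theorem on the resolution of transverse intersections therefore gives the following.

\begin{theorem}[{Pacini \cite[Section 6]{Pac13}}]\label{thm pacini}
For small $s>0$ there are smooth AC special Lagrangians $L_s\subset\CC^3$ with cone $C$, obtained by gluing a Lawlor neck into each double point of $\bigcup A_a$. Given a small $\sigma>0$, for all small $s$ the part of $L_s$ in the $\sigma$-ball around each double point is a cylinder $S^2\times[0,1]$. The remainder consists of graphs over the $A_a$, whose $C^1$ norms tend to $0$ as $s\to0$.
\end{theorem}

\subsection{The conically singular associative}

Let $e_1,e_2,e_3$ be the basis of $\Pi_0$ dual to $y_1,y_2,y_3$. Equip $e_3^\perp$ with the complex structure $e_3\times$. For $c\in\R$, the product of $\R e_3$ with the holomorphic curve $\{ze_1+cz^2e_0\}$ is associative. It is the graph over $\Pi_0$ of $cv_0$, where $v_0$ is a quadratic normal field with $e_0$-component $\mathfrak q$. Put $v_a=0$ for $a\geq1$.

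The planes $\Pi_a$ project to associative tori $T_a\subset T^7=\R^7/\Z^7$. Choose $r_*>0$ such that their union agrees with $C$ in the ball $B_{4r_*}$. For small $c\in(0,1)$, let $P$ be the union of the graphs over $T_a$ of
\[c\,\chi(r/r_*)\,v_a+c\,(1-\chi(r/r_*))\,a\,e_0.\]
Near the origin these graphs have small slope over pairwise transverse planes. Away from it they lie at different heights $x_0=ca$. So they meet only at the origin.

The section $f_P[\psi_e]$ is $O(c)$ in $C^\infty$. It is supported in a fixed annulus, in which the sheets are uniformly separated. By Lemma~\ref{lem perturb}, $P$ is associative for a co-closed $G_2$-structure $\phi$ which equals $\phi_e$ near the origin. Thus $P$ is a CS associative with one singular point, cone $C$ and rate $2$. On its sheet over $\Pi_a$, near the origin,
\begin{equation}\label{eq jets}
x_0=\mathfrak q_a,\qquad\text{where }\mathfrak q_0=c\,\mathfrak q\text{ and }\mathfrak q_a=0\text{ for }a\geq1.
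\end{equation}

\subsection{Proof of the obstruction}

Fix seven affinely independent points of $\bigcup A_a$ which are not double points. Choose seven points of $L_s$ that converge to them as $s\to0$, and call these the marked points.

\begin{prop}\label{prop harmonic}
There are $R,K'>0$ such that the following holds for all small $s$. If $P$ has a desingularization with bubble $L_s$, then there are $\theta\in[0,1]$ and a harmonic function $w$ on $L_s$ such that:
\begin{enumerate}[(i)]
\item $w$ vanishes at the marked points, and $\max\{\theta,\sup_{L_s\cap B_{10R}}|w|\}=1$;
\item $\int_S*dw=0$ for every closed oriented surface $S\subset L_s$;
\item $|w-\theta\mathfrak q_a|\leq K'|y|^{3/2}$ on the end of $L_s$ over $\{y\in\Pi_a:|y|\geq4R\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\phi_j,P_j,\eps_j)$ be a desingularization. Apply $\Xi_j$, and then linear maps that tend to the identity. Near the origin we may then assume that $\phi_j\to\phi_e$, that $\phi_j(0)=\phi_e$, and that $P_j$ is a graph over $N_{\eps_j}$ as in Definition~\ref{def desing}. By elliptic regularity, $M_j:=\eps_j^{-1}P_j$ converges to $L_s$ smoothly on compact sets.

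Let $\tau$ be the constant of Lemma~\ref{lem neck}. Choose $R$ large and $r_2$ small, independently of $s$, so that $B_{R/4}$ contains the double points and the marked points, and so that the following holds. For small $s$ and large $j$, the sheet of $P_j$ over $\{y\in\Pi_a:R\eps_j/2\leq|y|\leq2r_2\}$ is the graph of a map $f_j$ with $|f_j|/|y|+|\nabla f_j|\leq\tau$. This is possible by Theorem~\ref{thm pacini}. Moreover, $\nabla f_j\to0$ where $|y|$ is comparable to $\sqrt{\eps_j}$.

Choose seven points of $M_j$ that converge to the marked points. Let $u_j=x_0-\ell_j(x')$, where the affine function $\ell_j$ is chosen so that $u_j$ vanishes at the corresponding points of $P_j$. Since $x_0=0$ on $L_s$, we have $\eps_j^{-1}\ell_j(\eps_j\,\cdot)\to0$. Hence
\[n_j:=\max\Big\{\eps_j^2,\ \sup_{P_j\cap B_{10R\eps_j}}|u_j|\Big\}=o(\eps_j).\]
Pass to a subsequence for which $\eps_j^2/n_j\to\theta$, and put $w_j=u_j(\eps_j\,\cdot)/n_j$ on $M_j$.

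By \eqref{eq jets} and Lemma~\ref{lem neck}, the $w_j$ are locally uniformly bounded. By \eqref{eq mean}, the mean curvature of $P_j$ tends to $0$ uniformly near the origin. So does the ambient Hessian of $u_j$. Thus $\Delta w_j=(\eps_j^2/n_j)\,o(1)\to0$. A subsequence converges in $C^1_{\mathrm{loc}}$ to a harmonic function $w$. It satisfies (i) by construction, and (iii) by Lemma~\ref{lem neck}.

The cross product of two vectors tangent to an associative is tangent to it. Therefore, if $\operatorname{grad}u_j$ is the ambient gradient,
\[*d(u_j|_{P_j})=(\iota_{\operatorname{grad}u_j}\phi_j)|_{P_j}.\]
The $2$-form on the right is a constant form on $\R^7$ plus an error $o(1)|x|$. Let $S_j\subset M_j$ be closed surfaces converging to $S$. Constant forms are exact, so $\int_{\eps_jS_j}*du_j=o(\eps_j^3)$. Hence $\int_{S_j}*dw_j=o(\eps_j^2/n_j)\to0$, which is (ii).
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm counter}}]
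We show that $L=L_s$ works for all small $s$. Otherwise, Proposition~\ref{prop harmonic} gives pairs $(\theta_s,w_s)$ for a sequence $s\to0$. Along a subsequence, $\theta_s\to\theta$, and $w_s$ converges away from the double points to harmonic functions $w^a$ on the planes $A_a$. These functions are bounded near the double points, so they extend harmonically across them. By (iii) and Liouville's theorem, $w^a-\theta\mathfrak q_a$ is affine.

We claim that $w^a(x)=w^b(x)$ at the point $x\in A_a\cap A_b$. Let $U=L_s\cap B_\sigma(x)$, with boundary spheres $S_a$ and $S_b$. Let $h$ be the harmonic function on $U$ which equals $1$ on $S_a$ and $0$ on $S_b$. By Green's formula and (ii),
\[\int_{\partial U}w_s\,\partial_nh=\int_{\partial U}h\,\partial_nw_s=\int_{S_a}*dw_s=0.\]
The function $\partial_nh$ is positive on $S_a$, is negative on $S_b$, and has total integral zero. So a weighted mean of $w_s$ over $S_a$ equals a weighted mean over $S_b$. Letting $s\to0$ and then $\sigma\to0$ proves the claim.

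By Lemma~\ref{lem config}, $\theta=0$ and the $w^a$ come from one affine function on $\CC^3$. This function vanishes at seven affinely independent points, so it is zero. Hence $w_s\to0$ on $L_s\cap\partial B_{10R}$, and therefore on $L_s\cap B_{10R}$ by the maximum principle. Since $\theta_s\to0$ as well, this contradicts (i).
\end{proof}

\appendix
\section{Lemma for neck estimates}

The following lemma carries the quadratic part of a function across a long neck. Its first step is a decay estimate of the kind familiar from Allard--Almgren \cite{AA81}.

On any $3$-dimensional submanifold we have $\phi\leq\mathrm{vol}$, with equality on an associative. So the volume and $\int\phi$ have the same first variation at an associative, and its mean curvature $H$ satisfies
\begin{equation}\label{eq mean}
\langle H,w\rangle\,\mathrm{vol}=-\iota_wd\phi.
\end{equation}

\begin{lemma}\label{lem neck}
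There are absolute constants $\tau,K>0$ with the following property. Let $\Pi\subset\R^7$ be an associative plane. Let $R\geq1$, $0<r_2\leq\tau$, $\eps_j\to0$ and $r_1=R\eps_j$. Let $\phi_j\to\phi_e$ smoothly on $B_{3r_2}$, with $\phi_j(0)=\phi_e$. Suppose that:
\begin{enumerate}[(i)]
\item $f_j:\{y\in\Pi:r_1/2\leq|y|\leq2r_2\}\to\Pi^\perp$ has a $\phi_j$-associative graph, $|f_j|/|y|+|\nabla f_j|\leq\tau$, and $\nabla f_j\to0$ on $|y|=\sqrt{r_1r_2}$;
\item $u_j(y)$ is the restriction to this graph of an affine function with gradient of length at most $2$;
\item $u_j\to\mathfrak q$ locally uniformly for $y\neq0$, where $\mathfrak q$ is a harmonic quadratic form with $|\mathfrak q|\leq|y|^2$;
\item $|u_j|\leq n_j$ for $|y|\leq8r_1$, where $\eps_j^2\leq n_j=o(\eps_j)$ and $\eps_j^2/n_j\to\theta$.
\end{enumerate}
Then, locally uniformly for $|y|\geq4R$,
\[|u_j(\eps_jy)/n_j-\theta\mathfrak q(y)|\leq KR\,|y|^{3/2}+o(1).\]
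\end{lemma}

\begin{proof}
We take $j$ large and mostly drop it from the notation. Let $r=|y|$, and let $[\cdot]_l$ be the scale-invariant local $C^{l,\alpha}$ norm at radius $r$. All implicit constants are absolute. On $r_1\leq r\leq r_2$, put
\[\varpi=(r_1/r)^{1/2}+(r/r_2)^{1/2}.\]

We use two standard facts about weighted H\"older spaces on $\R^3\setminus\{0\}$; see \cite{MP78} and \cite[Section 4.3]{Ber23}.
\begin{itemize}
\item Convolution with the fundamental solution of the flat Dirac operator $\bD_\Pi$ is bounded from $C^{0,\alpha}_{\gamma-1}$ to $C^{1,\alpha}_\gamma$ for $-2<\gamma<0$.
\item The Laplacian $C^{2,\alpha}_\gamma\to C^{0,\alpha}_{\gamma-2}$ is invertible for $\gamma\notin\Z$.
\end{itemize}
If a right-hand side is bounded by a sum of powers of $r$, we split it in proportion to the summands and treat the pieces separately.

\medskip\noindent\textbf{Step 1:} \emph{The slope is almost constant.}
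The graph equation has the form $\bD_\Pi f=E(y,f,\nabla f)$, where $E$ has uniformly bounded derivatives and $E(0,0,\cdot)$ vanishes to second order. Interior estimates give $r^{l-1}|\nabla^lf|\lesssim\tau$ for each fixed $l$. Differentiating the equation twice shows that $h=\nabla^2f$ satisfies
\[[\bD_\Pi h]_0\lesssim\tau r^{-1}[h]_1+1.\]

Let $M=\sup r[h]_1/\varpi$. Let $\zeta$ be a cut-off function supported in $[r_1,r_2]$ and equal to $1$ on $[2r_1,r_2/2]$. Where $\zeta\neq1$, we have $r[h]_1\lesssim\tau\varpi$. Also, $1\leq\tau\varpi/r^2$. Hence
\[[\bD_\Pi(\zeta h)]_0\lesssim\tau(M+1)\varpi/r^2.\]
The first fact, with $\gamma=-\frac32$ and $\gamma=-\frac12$, gives $M\lesssim\tau(M+1)$. For small $\tau$, therefore, $M\lesssim\tau$. Integrating from the radius $\sqrt{r_1r_2}$, we find a constant matrix $B_j\to0$ with
\begin{equation}\label{eq slope}
[\nabla f-B_j]_0\lesssim\tau\varpi.
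\end{equation}

\medskip\noindent\textbf{Step 2:} \emph{A bound for $u$.}
Let $g$ be the induced metric on the graph. By \eqref{eq mean}, $g^{ik}\partial_i\partial_kf$ is a smooth function of $(y,f,\nabla f)$, and this function tends to zero smoothly as $j\to\infty$. The same holds for $g^{ik}\partial_i\partial_ku$, by (ii). By \eqref{eq slope}, and since $r\leq\tau\varpi$, the coefficients and the right-hand side of the latter equation are constant up to errors $O(\tau\varpi)$.

After a linear change of $y$ which tends to the identity, there is consequently a constant $\beta_j\to0$ such that $\tilde u=u-\beta_jr^2$ satisfies
\[[\Delta\tilde u]_0\lesssim\tau\varpi\big(r^{-2}[\tilde u]_2+1\big).\]
Put
\[G=\frac{n_j}{\eps_j}\,r+r^2,\qquad M'=\sup_{r_1\leq r\leq r_2}\frac{[\tilde u]_2}G.\]
By (iii), (iv) and Schauder estimates, $[\tilde u]_2\lesssim G$ for $r\leq4r_1$ and for $r\geq r_2/4$. The product $\varpi G$ is a sum of multiples of $r^{1/2}$, $r^{3/2}$ and $r^{5/2}$. The second fact therefore gives a function $v$ with
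\[\Delta v=\zeta\Delta\tilde u,\qquad[v]_2\lesssim\tau(M'+1)\varpi G.\]

The function $\tilde u-v$ is harmonic for $2r_1\leq r\leq r_2/2$. Expand it in homogeneous harmonic functions. Let $H^-$ be the sum of the terms of degree at most $1$, and $H^+$ the sum of those of degree at least $2$. Estimate the coefficients of $H^-$ on $[2r_1,3r_1]$ and those of $H^+$ on $[r_2/3,r_2/2]$. For $4r_1\leq r\leq r_2/4$, this yields
\[[H^-]_2\lesssim(1+\tau M')\,\frac r{r_1}\,G(r_1),\qquad[H^+]_2\lesssim(1+\tau M')\,\frac{r^2}{r_2^2}\,G(r_2).\]
Both right-hand sides are at most $(1+\tau M')G(r)$. Hence $M'\lesssim1+\tau M'$, and so $M'\lesssim1$ for small $\tau$.

\medskip\noindent\textbf{Step 3:} \emph{The two limits.}
Let $Q_j$ be the quadratic part of $H^+$. It is bounded, since $n_j/\eps_j\to0$. By Step 2,
\[|\tilde u-Q_j|\lesssim\Big(\frac{n_j}{\eps_j}+r_1\Big)r+\frac{r^3}{r_2}+\varpi G\qquad\text{for }4r_1\leq r\leq r_2/4.\]
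First fix $r$ and let $j\to\infty$. By (iii), every limit point $Q$ of the $Q_j$ satisfies $|\mathfrak q-Q|=O(r^{5/2})$. Thus $Q_j\to\mathfrak q$.

Next evaluate the inequality at $\eps_jy$ and divide by $n_j\geq\eps_j^2$. The right-hand side is then at most a constant times
\[R|y|+R^{1/2}|y|^{3/2}+o(1).\]
Since $Q_j(\eps_jy)/n_j\to\theta\mathfrak q(y)$ and $\beta_j\to0$, the lemma follows.
\end{proof}

\end{document}
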